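\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\zb}{\bar z}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[On totally isotropic Willmore surfaces]{On totally isotropic Willmore surfaces of arbitrary topology in spheres}
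\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
The normal bundle of a full totally isotropic Willmore two-sphere splits into two parallel isotropic subbundles, one of which contains the Hopf differential. We prove that this holds for every full totally isotropic Willmore surface, in every codimension and with no global assumption. Consequently all these surfaces are of finite uniton type, and they are exactly the twistor projections of holomorphic null curves. Every compact Riemann surface carries full examples without dual surface in each $S^{2m}$, $m\geq3$. We also prove the conjecture of Ma, Wang and Wang that the energy of any Willmore two-sphere in a sphere is a multiple of $4\pi$.

\tableofcontents

\section{Introduction}

Calabi \cite{Calabi} showed that minimal two-spheres in spheres are totally isotropic, and used this to describe them by holomorphic curves. Total isotropy is a M\"obius invariant condition, and it reappears in the classification of Willmore two-spheres begun by Bryant \cite{Bryant84} and Ejiri \cite{Ejiri}. In $S^4$ it implies the Willmore equation. In higher dimensions it does not, and one has to decide which totally isotropic surfaces are Willmore.

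For two-spheres the answer is known. Wang \cite[Theorems 2.1 and 2.8]{Wang1} proved that the normal bundle of a totally isotropic Willmore two-sphere in $S^6$ has a parallel isotropic splitting adapted to the Hopf differential. He deduced the form of the normalized potential and worked out an example which is not S-Willmore, that is, has no dual surface (see also \cite{DW}). The splitting for two-spheres in $S^{2m}$ is recorded in \cite[Section 4.1]{Wang2}, where surfaces admitting it are called H-totally isotropic. In their classification of all Willmore two-spheres, Ma, Pedit and Wang \cite{MPW} describe the totally isotropic ones as projections of normal-horizontal twistor curves.

These results rest on the vanishing of holomorphic differentials on $S^2$, in this case those introduced by Ma \cite{Ma}. On other surfaces a different picture was expected. It is asserted in \cite[Introduction and Remark 2.11]{Wang1} that a totally isotropic Willmore surface in $S^6$ is in general not of finite uniton type. That remark proposes to classify those whose quartic differential $\la D_z\kappa,D_{\zb}\kappa\ra dz^4$ is nonzero, especially the tori.

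We show that no such surfaces exist, even locally, and that the same is true in every dimension. Our main result, Theorem \ref{thm-main}, says:
\begin{quote}
\emph{Every full totally isotropic Willmore surface lies in an even dimensional sphere, and its complexified normal bundle is $E\oplus\bar E$ with $E$ isotropic, parallel, and containing the Hopf differential.}
\end{quote}
The vanishing theorem on $S^2$ is replaced by the fact that the M\"obius group has real rank one. If one of the differentials were nonzero, the loop of flat connections would produce two independent commuting boosts of Minkowski space.

The normalized potentials of \cite{Wang1} therefore extend to all dimensions and all topological types (Theorem \ref{thm-potential}). The surfaces are exactly the projections of twistor curves whose derivative has rank at most two (Theorem \ref{thm-twistor}). In $S^6$ their local data are those of minimal surfaces in $\R^6$. Every compact Riemann surface has full immersions of this kind in $S^{2m}$, $m\ge3$, which are not S-Willmore (Theorem \ref{thm-existence}). An explicit cylinder in $S^6$ shows that total isotropy cannot be weakened to the hypothesis of \cite[Theorem 2.1]{Wang1} (Theorem \ref{thm-cylinder}).

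For closed totally isotropic Willmore surfaces, the energy is $4\pi$ times the degree of the twistor curve. For arbitrary Willmore two-spheres, quantization in units of $4\pi$ is known in $S^3$ and $S^4$ \cite{Bryant84}, \cite{Montiel}. Ma, Wang and Wang \cite[Introduction]{MWW} obtained units of $2\pi$ in all dimensions, from an observation of Burstall and from \cite{BR}, and conjectured units of $4\pi$. We prove this in Theorem \ref{thm-energy}.

Section 2 contains the surface theory, the main theorem and the normalized potentials. It ends by reducing the main theorem to two technical lemmas. Section 3 treats twistor curves, examples and energy. Three appendices contain the proofs of the technical lemmas, the examples and the energy theorem.

\section{Totally isotropic Willmore surfaces in $S^{n+2}$}

\subsection{Isotropic Willmore surfaces and related holomorphic differentials}

\subsubsection{Willmore surfaces in spheres}
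We use the notation of \cite{BPP}, \cite{Wang1}. View $S^{n+2}$ as the projective light cone of $\R^{n+4}_1$, and extend $\la\ ,\ \ra$ complex bilinearly. Let $y:M\to S^{n+2}$ be a conformal immersion of a connected Riemann surface. It is \emph{full} if it lies in no smaller sphere. For a local coordinate $z$, let $Y$ be the canonical lift, so that $\la Y_z,Y_{\zb}\ra=\frac12$. The conformal Gauss map is the Lorentzian bundle $V$ with $V_\C=\Span\{Y,Y_z,Y_{\zb},Y_{z\zb}\}$. Let $N\in V$ be null and orthogonal to $Y_z$, with $\la N,Y\ra=-1$. Let $D$ be the connection of the positive definite bundle $V^\perp$, let $\kappa$ be the conformal Hopf differential and $s$ the Schwarzian. Put
\[\beta=D_{\zb}\kappa,\qquad |\kappa|^2=\la\kappa,\bar\kappa\ra .\]
For sections $\psi$ of $V^\perp_\C$ we have
\begin{equation}\label{eq-str}
\left\{\begin{aligned}
Y_{zz}&=-\tfrac s2Y+\kappa,\\
Y_{z\zb}&=-|\kappa|^2Y+\tfrac12N,\\
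N_z&=-2|\kappa|^2Y_z-sY_{\zb}+2\beta,\\
\psi_z&=D_z\psi+2\la\psi,\beta\ra Y-2\la\psi,\kappa\ra Y_{\zb}.
\end{aligned}\right.
\end{equation}
The Codazzi equation says that $D_{\zb}\beta+\frac{\bar s}2\kappa$ is real, and the Ricci equation is
\begin{equation}\label{eq-ricci}
D_{\zb}D_z\psi-D_zD_{\zb}\psi=2\la\psi,\kappa\ra\bar\kappa-2\la\psi,\bar\kappa\ra\kappa .
\end{equation}
The surface is Willmore if and only if
\begin{equation}\label{eq-will}
D_{\zb}\beta+\tfrac{\bar s}2\kappa=0 .
\end{equation}
It is then real analytic, and it is \emph{S-Willmore} if $\kappa\wedge\beta\equiv0$. For closed $M$ the energy is
\begin{equation}\label{eq-energy}
\WW(y)=\int_M(|\vec H|^2+1)\,dA=2i\int_M|\kappa|^2dz\wedge d\zb+2\pi\chi(M).
\end{equation}

Split the trivial connection of $M\times\C^{n+4}$ as $d=\DD+\NN_zdz+\NN_{\zb}d\zb$, where $\DD$ preserves $V_\C$ and $V_\C^\perp$ and $\NN$ interchanges them. Then $\NN_{\zb}$ is the conjugate of $\NN_z$, and
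\begin{equation}\label{eq-N}
\begin{gathered}
\NN_zY=\NN_zY_{\zb}=0,\qquad \NN_zY_z=\kappa,\qquad \NN_zN=2\beta,\\
\NN_z\psi=2\la\psi,\beta\ra Y-2\la\psi,\kappa\ra Y_{\zb}.
\end{gathered}
\end{equation}
For $\lambda\in\C^*$ define a metric connection $\nabla$ by
\[\nabla_z=\DD_z+\lambda^{-1}\NN_z,\qquad \nabla_{\zb}=\DD_{\zb}+\lambda\NN_{\zb}.\]
The conformal Gauss map of a Willmore surface is harmonic \cite{Bryant84}, \cite{Ejiri}. Equivalently \cite{Uh}, \cite{DPW}, we have $[\nabla_z,\nabla_{\zb}]=0$ for all $\lambda$. Note that $\nabla_zY=Y_z$ and $\nabla_{\zb}Y=Y_{\zb}$.

\subsubsection{Totally isotropic Willmore surfaces}
The surface $y$ is \emph{totally isotropic} if $\la\partial_z^iY,\partial_z^lY\ra=0$ for all $i,l\geq0$.

\begin{theorem}\label{thm-main}
Let $y:M\to S^{n+2}$ be a full, totally isotropic Willmore immersion of any connected Riemann surface. Then $n$ is even, and there is an isotropic subbundle $E\subset V^\perp_\C$ such that
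\begin{equation}\label{eq-E}
V_\C^\perp=E\oplus\bar E,\qquad E\text{ is $D$-parallel},\qquad \kappa\in E .
\end{equation}
Conversely, a conformal immersion with such a subbundle is totally isotropic and Willmore.
\end{theorem}

For $n=4$, condition \eqref{eq-E} is the normal bundle condition of \cite[Theorem 2.1]{Wang1}. Set
\[\kappa_i=D_z^i\kappa,\qquad \beta_i=D_z^i\beta,\qquad \Omega_i=\la\kappa_i,\beta\ra .\]
Let $P_i$ be the span of $\kappa_0,\dots,\kappa_{i-1}$ over the real analytic functions, and let $P=\bigcup_iP_i$. The next lemma is a version of the constructions of \cite[Section 5]{Ma}.

\begin{lemma}\label{lem-holo}
Let $y$ be totally isotropic and Willmore. Then $P$ is isotropic and $D_{\zb}\kappa_i\in\beta_i+P_i$. Suppose that $\Omega_i\equiv0$ for all $i<j$. Then:
\begin{enumerate}
\item $\la\kappa_i,\beta_l\ra=\la\beta_i,\beta_l\ra=0$ for $i+l<j$, and $\la\kappa_i,\beta_l\ra=(-1)^l\Omega_j$ for $i+l=j$;
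\item $D_{\zb}\beta_l\in P$ for $l\leq j$;
\item if $\Omega_j\not\equiv0$, then $j$ is odd and $\Omega_j$ is holomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
The section $\kappa$ is a combination of $Y,Y_z,Y_{zz},\dots$. If $\kappa_i$ is such a combination, then $\la\kappa_i,\kappa\ra=0$, so $\kappa_{i+1}=(\kappa_i)_z-2\Omega_iY$ is one too. Hence $P$ is isotropic. The relation $D_{\zb}\kappa_i\in\beta_i+P_i$ follows from \eqref{eq-ricci} by induction.

By this relation and \eqref{eq-will}, we have $\partial_{\zb}\Omega_i=\la\beta_i,\beta\ra$ for $i\leq j$. Thus $\la\kappa_i,\beta\ra=\la\beta_i,\beta\ra=0$ for $i<j$. Differentiating these identities in $z$ gives (1), and also
\begin{equation}\label{eq-sign}
\la\beta_j,\beta\ra=(-1)^j\la\beta,\beta_j\ra .
\end{equation}
Statement (2) is \eqref{eq-will} for $l=0$. It follows for $l\le j$ by induction from \eqref{eq-ricci}, since $\la\beta_l,\kappa\ra=0$ for $l<j$. Finally,
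\[0=\partial_{\zb}\la\kappa_j,\kappa\ra=\la\beta_j,\kappa\ra+\la\kappa_j,\beta\ra=((-1)^j+1)\Omega_j .\]
If $\Omega_j\not\equiv0$, then $j$ is odd, and \eqref{eq-sign} gives $\partial_{\zb}\Omega_j=0$.
\end{proof}

On $S^2$ the holomorphicity of $\Omega_j$ forces it to vanish. The new point is that it always vanishes.

\begin{proposition}\label{prop-vanish}
For a totally isotropic Willmore immersion of a disc, $\Omega_j\equiv0$ for all $j$.
\end{proposition}

This is proved in Section \ref{sec-tech}.

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $E_p$ be the span at $p$ of all iterated covariant derivatives of $\kappa$, including $\kappa$. It does not depend on $z$, since a change of coordinate multiplies $\kappa$ by a nowhere zero function. By Proposition \ref{prop-vanish} and Lemma \ref{lem-holo}, $E_p$ is spanned by the $\kappa_i$ and $\beta_i$ and is isotropic.

Take a short analytic path from $p$ to $p'$ and a parallel frame along it. Each iterated derivative of $\kappa$ becomes an analytic vector function whose Taylor coefficients at $p$ lie in $E_p$. So parallel transport maps $E_{p'}$ into $E_p$, and by symmetry onto it. Hence $E$ is a parallel subbundle.

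Since $V^\perp$ is positive definite, $E\cap\bar E=0$. The orthogonal complement of $E\oplus\bar E$ in $V_\C^\perp$ is real, parallel and orthogonal to $\kappa$ and $\beta$. By \eqref{eq-str} it is a constant subspace orthogonal to $Y$. It is zero because $y$ is full.

Conversely, assume \eqref{eq-E}. Then $\Span\{Y,Y_z\}\oplus E$ is isotropic and $\partial_z$-invariant, so $y$ is totally isotropic. As in \cite[Theorem 2.2]{Wang1}, the real vector $D_{\zb}\beta+\frac{\bar s}2\kappa$ lies in $E$ and therefore vanishes.
\end{proof}

\subsection{Normalized potentials of totally isotropic Willmore surfaces}
Let $F$ be a local frame adapted to $V\oplus V^\perp$, with $F(p_0)=I$ after a M\"obius transformation. Write
\[F^{-1}F_z=\begin{pmatrix}A_1&B_1\\-B_1^tI_{1,3}&A_2\end{pmatrix},\qquad I_{1,3}=\mathrm{diag}(-1,1,1,1).\]
Let a tilde denote the purely holomorphic part of a Taylor series at $p_0$, and solve $K_a^{-1}K_a'=\tilde A_a$, $K_a(p_0)=I$. Wu's formula \cite{Wu} states that the normalized potential is
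\[\eta=\lambda^{-1}\begin{pmatrix}0&\hat B_1\\-\hat B_1^tI_{1,3}&0\end{pmatrix}dz,\qquad \hat B_1=K_1\tilde B_1K_2^{-1}.\]

\begin{theorem}\label{thm-potential}
Let $y:M\to S^{2m}$ be a full, totally isotropic Willmore immersion. Then $\nabla$ has trivial monodromy for all $\lambda$, and the conformal Gauss map is of finite uniton type. In a suitable frame its normalized potential satisfies
\[\hat B_1=(h_1,\,ih_1,\,\dots,\,h_{m-1},\,ih_{m-1}),\]
with meromorphic $\C^4$-valued functions $h_a$.
\end{theorem}

\begin{proof}
Let $\Gamma_\lambda$ act as $\lambda$, $1$, $\lambda^{-1}$ on $E$, $V_\C$, $\bar E$ respectively. By \eqref{eq-N} and \eqref{eq-E}, $\DD$ preserves these bundles, and $\NN_z$ maps $\bar E\to V_\C\to E\to0$. Hence $\nabla=\Gamma_\lambda^{-1}\circ d\circ\Gamma_\lambda$ on all of $M$. So there is no monodromy, and the extended frame $\Gamma_\lambda(p_0)^{-1}\Gamma_\lambda F$ is a Laurent polynomial in $\lambda$.

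The rest is the argument of \cite[Theorem 2.8]{Wang1}. Choose the normal frame $\psi_1,\dots,\psi_{2m-2}$ so that the $\psi_{2a-1}+i\psi_{2a}$ span $E$. Let $E_0\subset\C^{2m-2}$ be the corresponding fixed subspace. Then $B_1E_0=0$ and $A_2E_0\subset E_0$. These linear conditions pass to $\tilde B_1$ and $\tilde A_2$. So $K_2$ preserves $E_0$ and $\hat B_1E_0=0$, which is the assertion.
\end{proof}

\subsection{Technical lemmas}\label{sec-tech}

\subsubsection{The basic ideas}
Suppose that Proposition \ref{prop-vanish} fails. We may assume that $y$ is full. Let $j$ be the least index with $\Omega_j\not\equiv0$, and put $\ell=j+3$. By Lemma \ref{lem-holo}, $\ell\geq4$, and on a smaller disc $U$ we have
\[2\Omega_j=h^{-\ell},\qquad h\text{ holomorphic and nowhere zero}.\]
To leading order as $\lambda\to0$, the operator $\nabla_z$ permutes $Y,Y_z,\kappa_0,\dots,\kappa_j$ cyclically, up to factors. Its leading eigenvalues are thus proportional to the $\ell$-th roots of unity. Their real and imaginary parts give two commuting formal symmetries with real eigenvalues. Total isotropy makes these commute with their complex conjugates. Specializing to $|\lambda|=1$ then gives two independent commuting boosts.

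The formal part is an instance of the classical splitting at an irregular singularity and of the exponential torus \cite{vdPS}. The symmetries are formal Killing fields in the spirit of \cite{BFPP}. We prove what we need directly.

\subsubsection{Two commuting algebras}
Let $\mathcal A$ be the integral domain of complex valued real analytic functions on $U$, and let $\FF$ be its field of fractions. Regard $\lambda$ as an indeterminate, and put
\[R=\mathcal A[\lambda,\lambda^{-1}]\ \subset\ \Bbbk=\FF(\lambda)\ \subset\ \KK=\FF((t)),\qquad \lambda=t^\ell .\]
The derivations $\partial_z,\partial_{\zb}$ act on coefficients. Thus $\nabla_z$ and $\nabla_{\zb}$ are commuting operators on $\Bbbk^{n+4}$ and $\KK^{n+4}$, and they act on matrices by commutators. We call a subspace \emph{invariant} if both preserve it. Extend complex conjugation to $\Bbbk$ by $\bar\lambda=\lambda^{-1}$. It interchanges $\nabla_z$ and $\nabla_{\zb}$.

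As $y$ is full and analytic, some $n+4$ partial derivatives of $Y$ have nonzero determinant. They are the values at $\lambda=1$ of vectors $\nabla_z^a\nabla_{\zb}^bY$. Hence:
\begin{equation}\label{eq-cyclic}
\text{no proper invariant subspace of $\Bbbk^{n+4}$ or $\KK^{n+4}$ contains $Y$.}
\end{equation}

Let $W=\Span_\Bbbk\{Y,Y_z,\kappa_0,\kappa_1,\dots\}$. Since $P$ is isotropic, \eqref{eq-str} gives
\begin{equation}\label{eq-W}
\nabla_zY_z=-\tfrac s2Y+\lambda^{-1}\kappa,\qquad
\nabla_z\psi=D_z\psi+2\lambda^{-1}\la\psi,\beta\ra Y\quad(\psi\in P).
\end{equation}
So $\nabla_zW\subset W$. Positivity of $V^\perp$ shows that the $\FF$-spans of $P$ and $\bar P$ meet only in $0$. Therefore
\begin{equation}\label{eq-cap}
W\cap\bar W=\Bbbk Y .
\end{equation}
Let $\mathfrak s$ be the Lie algebra of matrices over $\Bbbk$ that are skew for $\la\ ,\ \ra$. Define $\Bbbk$-subspaces
\begin{gather*}
\fp_0=\{A\in\mathfrak s: AW\subset W\},\qquad
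\fp_{i+1}=\{A\in\fp_i:\nabla_zA,\ \nabla_{\zb}A\in\fp_i\},\\
\fg=\bigcap_i\fp_i,\qquad \fn=\{A\in\fg:[A,\bar\fg]\subset\bar\fg\}.
\end{gather*}
Both $\fg$ and $\bar\fg$ are invariant.

\begin{lemma}\label{lem-commute}
We have $\fn\cap\bar\fn=0$ and $[\fn,\bar\fn]=0$.
\end{lemma}

\begin{lemma}\label{lem-formal}
There are commuting matrices $X_1,X_2\in\fn\otimes_\Bbbk\KK$ with the following properties. Each is annihilated by a real polynomial with distinct real roots, and $(\tr X_aX_b)$ is a positive definite $2\times2$ matrix of real constants.
\end{lemma}

Both lemmas are proved in Appendix A.

\begin{proof}[Proof of Proposition \ref{prop-vanish}]
Choose a basis $C_1,\dots,C_d$ of $\fn$ with entries in $R$. By Lemma \ref{lem-commute}, $[C_i,\bar C_l]=0$, and the $2d$ matrices $C_i,\bar C_i$ are linearly independent. Let $\Delta\in R$ be a nonzero $2d\times2d$ minor expressing this independence. Write $X_a=\sum_ix_{ai}C_i$ with $x_{ai}\in\KK$.

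We use \cite[Proposition 5.23]{AM}: if $R\subset R'$ are integral domains and $R'$ is finitely generated over $R$, there is a nonzero $\rho\in R$ such that every homomorphism $R\to\C$ not annihilating $\rho$ extends to $R'$. Take $R'=R[x_{ai}]\subset\KK$. A nonzero element of $R$ cannot vanish identically on $U\times S^1$. So we may choose $(p,\lambda_0)\in U\times S^1$ at which $\rho\Delta\neq0$, and extend evaluation at $(p,\lambda_0)$ to $R'$.

Let $Z_1,Z_2$ be the images of $X_1,X_2$. They are commuting skew complex matrices, diagonalizable with real eigenvalues. They are linearly independent because $\tr Z_aZ_b=\tr X_aX_b$, and they lie in the span of the $C_i(p,\lambda_0)$. Since $|\lambda_0|=1$, the value of $\bar C_i$ at $(p,\lambda_0)$ is the complex conjugate of the value of $C_i$. Hence $Z_1,Z_2,\bar Z_1,\bar Z_2$ commute and are linearly independent.

It follows that $Z_1+\bar Z_1$ and $Z_2+\bar Z_2$ are linearly independent, commuting elements of $\mathfrak{so}(1,n+3)$ which are diagonalizable over $\R$. So they have real common eigenvectors $v,v'$ whose pairs of eigenvalues $\alpha,\alpha'\in\R^2$ are linearly independent. As $2\alpha$, $\alpha+\alpha'$ and $2\alpha'$ are nonzero, skewness gives
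\[\la v,v\ra=\la v,v'\ra=\la v',v'\ra=0 .\]
But $\R^{n+4}_1$ contains no totally null plane. This contradiction proves the proposition.
\end{proof}

\section{Construction of totally isotropic Willmore surfaces}

\subsection{From null curves to surfaces}
Let $\mathfrak T_m$ be the complex manifold of isotropic $(m+1)$-planes $T$ in $\R^{2m+2}_1\otimes\C$. The space $T\cap\bar T$ is real and isotropic, so it has dimension at most one. It is nonzero, since otherwise $\R^{2m+2}_1$ would have an orthogonal complex structure. This defines $\pi:\mathfrak T_m\to S^{2m}$, and each of the two components of $\mathfrak T_m$ is a copy of the twistor bundle.

The determinant of the tautological bundle of $\mathfrak T_m$ is the square of the pure spinor line bundle \cite[Chapter 12]{PS}. So a map $T$ from a closed surface to $\mathfrak T_m$ has $c_1(T)=-2\deg T$ for an integer $\deg T$.

A holomorphic curve $T:M\to\mathfrak T_m$ is an isotropic subbundle closed under $\partial_{\zb}$. Its derivative is the skew form $\omega(u,v)=\la u_z,v\ra$ on $T$.

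\begin{definition}
The holomorphic curve $T$ is \emph{null} if $\omega$ has rank at most two everywhere.
\end{definition}

The next theorem extends to all Riemann surfaces the twistor description of two-spheres in \cite{MPW}. Part (2) corresponds to the converse statement there.

\begin{theorem}\label{thm-twistor}\
\begin{enumerate}
\item Every full, totally isotropic Willmore immersion $y:M\to S^{2m}$ is the projection of a null curve, namely $T=\Span\{Y,Y_{\zb}\}\oplus\bar E$.
\item If $T$ is null, then $y=[Y]=\pi\circ T$ is immersed exactly where $Y\notin\ker\omega$. There it is conformal, totally isotropic and Willmore, and \eqref{eq-E} holds with $\bar E=\ker\omega$.
\item Suppose $y$ in {\rm(2)} is an immersion. It is full if and only if $\ker\omega$ contains no nonzero constant vector. It is S-Willmore if and only if $\partial_z:\ker\omega\to T/\ker\omega$ has rank at most one everywhere. If $M$ is closed, then $\WW(y)=4\pi\deg T$.
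\end{enumerate}
\end{theorem}

\begin{proof}
(1) By \eqref{eq-str} and \eqref{eq-E}, $T$ is isotropic and closed under $\partial_{\zb}$, and $\partial_z\bar E\subset T$. So $\bar E\subset\ker\omega$, and $\bar E$ has codimension two in $T$.

(2) All $\zb$-derivatives of a real lift $Y$ lie in $T$. Hence $y$ is weakly conformal and totally isotropic. At a point where it is not immersed, $Y_z\in\C Y$, and so $Y\in\ker\omega$. At an immersed point, $\omega(Y,Y_{\zb})=\la Y_z,Y_{\zb}\ra\neq0$. As $T$ is null, there we have $T=\Span\{Y,Y_{\zb}\}\oplus\ker\omega$ and
\[\ker\omega=\{\psi\in T:\la Y_z,\psi\ra=\la Y_{z\zb},\psi\ra=0\}=T\cap V^\perp_\C .\]
This is maximal isotropic in $V_\C^\perp$. For a section $\psi$ of $\ker\omega$ we have $\psi_{\zb}\in T$ and $\psi_z\in T^\perp=T$. Also $Y_{\zb\zb}\in T$. Taking normal components shows that $\ker\omega$ is parallel and contains $\bar\kappa$. Now apply the converse part of Theorem \ref{thm-main}.

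(3) A constant vector in $\bar E$ is orthogonal to $Y$, so a nonzero one prevents fullness. Conversely, let $v\ne0$ be real, constant and orthogonal to $Y$. Then $v\in V^\perp$, $Dv=0$ and $\NN_zv=0$. Its component $v^-\neq0$ in $\bar E$ is $D$-parallel. Since $\NN_zE=0$ and $\NN_{\zb}\bar E=0$, we get $dv^-=0$.

The map $\partial_z:\bar E\to T/\bar E$ is given by $\NN_z$. By \eqref{eq-N} its rank is $\dim\Span\{\kappa,\beta\}$.

Finally, by \eqref{eq-ricci} the curvature of $\bar E$ has trace $-2|\kappa|^2dz\wedge d\zb$. The bundle $\Span\{Y,Y_{\zb}\}$ has degree $-\chi(M)$, since its quotient by the trivial bundle $\C Y$ is isomorphic to $T^{0,1}M$. So $c_1(T)=-\WW(y)/2\pi$ by \eqref{eq-energy}.
\end{proof}

\begin{remark}
Split $\C^{2m+2}$ into two dual isotropic subspaces. Locally $T$ is then the graph of a holomorphic map $A$ into $\Lambda^2\C^{m+1}$, and it is null exactly when $A'$ is decomposable. So all full totally isotropic Willmore surfaces in $S^{2m}$ are given locally by the Weierstrass formula
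\[y=\pi(\mathrm{graph}\,A),\qquad A=A_0+\int a\wedge b\ dz,\]
where $A_0$ is constant and $a,b$ are holomorphic maps into $\C^{m+1}$. For $m=2$ decomposability is automatic. For $m=3$ it is the single quadratic equation $A'\wedge A'=0$ in $\Lambda^2\C^4\cong\C^6$, which is the equation for the holomorphic null curve of a minimal surface in $\R^6$.
\end{remark}

\subsection{Examples}
The first result is an analogue of Bryant's existence theorem in $S^4$ \cite{Bryant82}.

\begin{theorem}\label{thm-existence}
Let $M$ be a compact Riemann surface and $m\geq3$. There is a conformal Willmore immersion $M\to S^{2m}$ which is full, totally isotropic and not S-Willmore.
\end{theorem}

By \cite[Theorem 2.1]{Wang1}, a Willmore two-sphere in $S^6$ with $\la\kappa,\kappa\ra=0$ which is not S-Willmore is totally isotropic. In contrast to Theorem \ref{thm-main}, this implication does depend on the topology.

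\begin{theorem}\label{thm-cylinder}
The cylinder in $\C^3=\R^6\subset S^6$ given by
\[x(u,v)=e^u\left(3e^{3iv},\ e^{i(3v+2\sqrt{11}\,u)},\ e^{i(3v-2\sqrt{11}\,u)}\right)\]
is Willmore and has $\la\kappa,\kappa\ra=0$. It is neither S-Willmore nor totally isotropic.
\end{theorem}

Both theorems are proved in Appendix B.

\subsection{The energy of Willmore two-spheres}
The factor $4\pi$ in Theorem \ref{thm-twistor} comes from the evenness of $c_1(T)$. A general Willmore two-sphere has no holomorphic twistor lift. However, it has a similar maximal isotropic bundle in a space of Laurent polynomials. In Appendix C we use this to prove the conjecture of \cite{MWW}.

\begin{theorem}\label{thm-energy}
Every Willmore immersion $y:S^2\to S^{n+2}$, isotropic or not, satisfies $\WW(y)\in4\pi\mathbb Z$.
\end{theorem}

\section{Appendix A: Proofs of the technical lemmas}

\subsection{Proof of Lemma \ref{lem-commute}}
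The space $\mathfrak h=\fg\cap\bar\fg$ is invariant. By \eqref{eq-cap}, each of its elements preserves $\Bbbk Y$. Let $A\in\mathfrak h$ and $AY=cY$. Since $\nabla_zA\in\mathfrak h$,
\[AY_z=\nabla_z(AY)-(\nabla_zA)Y\equiv cY_z\mod Y,\]
and likewise $AY_{\zb}\equiv cY_{\zb}$ mod $Y$. Skewness gives
\[0=\la AY_z,Y_{\zb}\ra+\la Y_z,AY_{\zb}\ra=c .\]
So the common kernel of $\mathfrak h$ contains $Y$. This kernel is invariant, and \eqref{eq-cyclic} yields $\mathfrak h=0$. By the definition of $\fn$, both $\fn\cap\bar\fn$ and $[\fn,\bar\fn]$ lie in $\mathfrak h$. \hfill$\Box$

\subsection{Proof of Lemma \ref{lem-formal}}
Put $\mathbf V=\KK^{n+4}$, $\mathbf W=W\otimes_\Bbbk\KK$ and
\[\delta=t^2h\nabla_z .\]
This operator acts on $\mathbf V$ and on $\mathrm{End}\,\mathbf V$, and it acts on $\KK$ as $t^2h\partial_z$. It commutes with $\nabla_{\zb}$ because $h$ is holomorphic. All limits below are $t$-adic.

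\medskip\noindent{\em Step 1: Generalized eigenspaces.}
Let $\MM$ be one of the spaces $\KK$, $\mathbf V$, $\mathrm{End}\,\mathbf V$. For $c\in\C$ put
\[\MM_c=\{u\in\MM:(\delta-c)^ru\to0\text{ as }r\to\infty\}.\]
Clearly $\KK=\KK_0$. Consider any of the following products: scalar multiplication, $\la u,v\ra$, the action of matrices on vectors, and $u\otimes v=u\la v,\cdot\,\ra$. The Leibniz formula
\[(\delta-c-c')^r(u\cdot v)=\sum_i\binom ri(\delta-c)^iu\cdot(\delta-c')^{r-i}v\]
shows that
\begin{equation}\label{eq-mult}
\MM_c\cdot\MM'_{c'}\subset\MM''_{c+c'} .
\end{equation}
In particular $\MM_c$ is a $\KK$-subspace. It is preserved by $\delta$ and $\nabla_{\zb}$, which are continuous and commute with $\delta$. Hence it is also preserved by $\nabla_z=(t^2h)^{-1}\delta$.

For a finite set $\Sigma\subset\C$ and $c\in\Sigma$, choose $e_{c,r}\in\C[x]$ with
\[e_{c,r}\equiv1\bmod(x-c)^r,\qquad e_{c,r}\equiv0\bmod(x-c')^r\quad(c'\in\Sigma,\ c'\ne c).\]
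Suppose $u=\sum_{c\in\Sigma}u_c$ with $u_c\in\MM_c$. Then $e_{c,r}(\delta)u-u_c$ is a $\C$-linear combination of vectors $(\delta-c')^iu_{c'}$ with $i\geq r$. So $e_{c,r}(\delta)u\to u_c$. Thus the sum of the $\MM_c$ is direct. Moreover, $\KK$-subspaces are closed. Hence, if $\MM=\bigoplus\MM_c$, then
\begin{equation}\label{eq-graded}
\MM^0=\bigoplus_c(\MM^0\cap\MM_c)\quad\text{for every $\delta$-stable $\KK$-subspace }\MM^0\subset\MM .
\end{equation}

\medskip\noindent{\em Step 2: The decomposition of $\mathbf V$.}
Pairing with $\beta_j,\dots,\beta_0$ and using Lemma \ref{lem-holo}(1) shows that $\kappa_0,\dots,\kappa_j$ are linearly independent over $\FF$. Complete them to a basis of the $\FF$-span of $P$ by vectors $\varphi_a$. After subtracting multiples of $\kappa_j$, we may assume $\la\varphi_a,\beta\ra=0$. Let $\Lambda$ be the $\FF[[t]]$-span of the following basis of $\mathbf W$:
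\[u_0=Y,\qquad u_1=t^2Y_z,\qquad u_{i+2}=t^{2i+4-\ell}\kappa_i\quad(0\leq i\leq j),\qquad t^{\ell-2}\varphi_a .\]
Note that $u_{\ell-1}=t^{\ell-2}\kappa_j$. Also $t^{\ell-2}\psi\in\Lambda$ for every $\psi$ in the $\FF$-span of $P$. By \eqref{eq-W}, modulo $t\Lambda$ we have
\[\delta u_i\equiv hu_{i+1}\quad(i<\ell-1),\qquad \delta u_{\ell-1}\equiv2h\Omega_ju_0=h^{1-\ell}u_0,\qquad\delta(t^{\ell-2}\varphi_a)\equiv0 .\]
So $\delta\Lambda\subset\Lambda$, and $\delta$ induces an $\FF$-linear map of $\Lambda/t\Lambda$. This map is annihilated by $q(x)=x^{\ell+1}-x$, and every $\ell$-th root of unity is an eigenvalue of it. In particular $q(\delta)^r\Lambda\subset t^r\Lambda$.

Let $\Sigma$ be the set of roots of $q$. The polynomials
\[e_{c,r+1}-e_{c,r},\qquad (x-c)^re_{c,r},\qquad 1-\sum_ce_{c,r}\]
are divisible by $q^r$. Hence, for $u\in\Lambda$, the sequence $e_{c,r}(\delta)u$ converges to some $u^c\in\Lambda$, and
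\[u^c\equiv e_{c,r}(\delta)u\bmod t^r\Lambda,\qquad(\delta-c)^ru^c\in t^r\Lambda,\qquad u=\sum_cu^c .\]
Thus $\mathbf W\subset\bigoplus_{c\in\Sigma}\mathbf V_c$. This sum is invariant and contains $Y$, so \eqref{eq-cyclic} gives
\[\mathbf V=\bigoplus_{c\in\Sigma}\mathbf V_c .\]
If $u$ represents an eigenvector for $c$ in $\Lambda/t\Lambda$, then $u^c\equiv u\not\equiv0$ mod $t\Lambda$. Hence $\mathbf V_c\neq0$ whenever $c^\ell=1$.

\medskip\noindent{\em Step 3: The matrices $X_1,X_2$.}
Let $X_1$ and $X_2$ act on $\mathbf V_c$ as $\mathrm{Re}\,c$ and $\mathrm{Im}\,c$ respectively. They commute, and each is annihilated by a real polynomial with distinct real roots. The matrix $(\tr X_aX_b)$ is the Gram matrix of the functions $\mathrm{Re}$ and $\mathrm{Im}$ on $\Sigma$ with weights $\dim\mathbf V_c$. It is positive definite, because $1$ and the nonreal number $e^{2\pi i/\ell}$ both have positive weight.

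By \eqref{eq-mult}, $\la\mathbf V_c,\mathbf V_{c'}\ra=0$ unless $c'=-c$, so $X_a$ is skew. By \eqref{eq-graded}, $X_a$ preserves $\mathbf W$. Hence $X_a\in\fp_0\otimes\KK$.

Since each $\mathbf V_c$ is invariant, $\nabla_zX_a=\nabla_{\zb}X_a=0$. Now $\fp_{i+1}$ is the kernel of the $\Bbbk$-linear map
\[\fp_i\to(\mathfrak s/\fp_i)^2,\qquad A\mapsto(\nabla_zA,\nabla_{\zb}A),\]
whose $\KK$-linear extension is given by the same formula. So by induction $X_a\in\fp_i\otimes\KK$ for all $i$. The $\fp_i$ stabilize, and therefore $X_a\in\fg\otimes\KK$.

Finally, $\mathrm{End}\,\mathbf V$ is spanned by the spaces $\mathbf V_c\otimes\mathbf V_{c'}$. By \eqref{eq-mult} it is the sum of the spaces $(\mathrm{End}\,\mathbf V)_c$, and an element $A\in(\mathrm{End}\,\mathbf V)_c$ maps $\mathbf V_{c'}$ into $\mathbf V_{c+c'}$. For such $A$,
\[[X_1,A]=(\mathrm{Re}\,c)A,\qquad[X_2,A]=(\mathrm{Im}\,c)A .\]
Applying \eqref{eq-graded} to $\bar\fg\otimes\KK$, we obtain $[X_a,\bar\fg\otimes\KK]\subset\bar\fg\otimes\KK$. As $\fn$ is defined inside $\fg$ by $\Bbbk$-linear equations, $X_a\in\fn\otimes\KK$. \hfill$\Box$

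\section{Appendix B: Construction of examples}

\subsection{Proof of Theorem \ref{thm-existence}}
We use osculating spaces of projective curves, as in the construction of harmonic maps in \cite{EW}.

Embed $M$ in a projective space by a complete linear system of large degree, so that it separates $2$-jets. The union of the osculating planes has dimension at most three. As $m\geq3$, a generic projection to $\C P^m$ has centre disjoint from this union. We obtain a linearly full curve $\gamma:M\to\C P^m$ with $\gamma\wedge\gamma'\wedge\gamma''\neq0$ everywhere.

Let $\gamma_1\subset\gamma_2\subset\gamma_3\subset\C^{m+1}$ be its osculating bundles of ranks $1,2,3$, and denote annihilators by $\circ$. Identify $\C^{2m+2}$ isometrically with $\C^{m+1}\oplus(\C^{m+1})^*$, equipped with the duality pairing. Put
\[T_0=\gamma_2\oplus\gamma_2^\circ .\]
This is a holomorphic curve in $\mathfrak T_m$, with
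\[\omega(u+\phi,\ v+\theta)=\theta(u_z)-\phi(v_z),\qquad\ker\omega=\gamma_1\oplus\gamma_3^\circ .\]
The kernel has codimension two, so $T_0$ is null. The kernel contains no nonzero constant vector, because $\gamma$ is linearly full. Its derivative is the sum of the maps $\gamma_1\to\gamma_2/\gamma_1$ and $\gamma_3^\circ\to\gamma_2^\circ/\gamma_3^\circ$. This has rank two at a generic point, because $\gamma_3$ is not constant. The same properties hold for $GT_0$, for every $G\in SO(2m+2,\C)$.

The lines in the fibres of $\ker\omega$ form a manifold of real dimension $2m-2$, which maps to the quadric of null lines in $\C^{2m+2}$. The group $SO(2m+2,\C)$ is transitive on this quadric, and $S^{2m}$ has real codimension $2m$ in it. By transversality, for almost every $G$ no fibre of $G\ker\omega$ contains a real null line. By Theorem \ref{thm-twistor}, $\pi\circ GT_0$ is then an immersion with all the required properties. \hfill$\Box$

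\subsection{Proof of Theorem \ref{thm-cylinder}}
Put $2z=u+iv$, and lift $x$ to
\[Y=\tfrac1{\sqrt{396}}\left(\sqrt{11}\cosh u,\ \sqrt{11}\sinh u,\ e^{-u}x\right).\]
This is a sum of four orthogonal blocks. Each block is a combination of $e^{\pm(\nu z+\mu\zb)}$ with null coefficients, and has square length $a/396$. With $\sigma=\nu^2+15$ the data are
\[\begin{array}{c|c|c|c|c}
a&\nu&\mu&\nu\mu&\sigma\\\hline
-11&1&1&1&16\\
9&3&-3&-9&24\\
1,\ 1&3\pm2\sqrt{11}\,i&-\bar\nu&-53&-20\pm12\sqrt{11}\,i
\end{array}\]
Derivatives of $Y$ of even order are orthogonal to those of odd order. Summing over the four blocks, we find
\begin{gather*}
\sum a=\sum a\sigma=\sum a\sigma^2=\sum a\sigma\nu\mu=0,\\
\sum a\nu\mu=-198,\qquad\sum a|\sigma|^2=16\cdot396,\qquad\sum a\nu^6=640\cdot396 .
\end{gather*}
Hence $Y$ is the canonical lift of a conformal immersion, with
\[\kappa=Y_{zz}+15Y,\qquad s=30,\qquad \la\kappa,\kappa\ra=0,\qquad|\kappa|^2=16 .\]
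Also $\la Y_{zzz},Y_{zzz}\ra=-640$, so the surface is not totally isotropic.

By parity $\la\kappa,\bar\beta\ra=0$, so \eqref{eq-str} gives $\beta=\kappa_{\zb}+32Y_z$. In every block $|\sigma|^2+32\nu\mu=288$, and therefore
\[\beta_{\zb}+15\kappa=288\,Y .\]
The normal component of this identity is \eqref{eq-will}. Its $Y$-component gives $\la\beta,\bar\beta\ra=144$. As $\la\kappa,\bar\beta\ra=0$, it follows that $\kappa\wedge\beta\neq0$. \hfill$\Box$

\section{Appendix C: Proof of Theorem \ref{thm-energy}}
Step 1 is a form of Uhlenbeck's finiteness argument \cite{Uh}. Step 2 expresses the energy as a degree in the Grassmannian model, as was done for the unitary group in \cite{Valli}, \cite{Segal}. The additional factor two comes from Step 3.

\medskip\noindent{\em Step 1: Finiteness.}
Let $\Phi(p,\lambda)=\sum_i\lambda^i\Phi_i(p)$ be the parallel transport of $\nabla$ from $p_0$ to $p\in S^2$. It is orthogonal, and holomorphic in $\lambda\in\C^*$. The columns of the $\Phi_i$ satisfy
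\[\DD_z\Phi_i=-\NN_z\Phi_{i+1},\qquad\DD_{\zb}\Phi_i=-\NN_{\zb}\Phi_{i-1}.\]
Flatness gives $[\DD_{\zb},\NN_z]=0$, and so $\DD_{\zb}\DD_z\Phi_i=\NN_z\NN_{\zb}\Phi_i$. This elliptic equation on $S^2$ does not depend on $i$. Its solutions form a finite dimensional space of analytic maps, so nonzero solutions have bounded vanishing order at $p_0$.

A derivative of $\Phi$ of order $k$ at $p_0$ involves only powers $\lambda^i$ with $|i|\leq k$. Hence $\Phi_i$ vanishes to order at least $|i|$ at $p_0$. So there is $r$ such that $\Phi$, and its adjoint $\Phi^{-1}$, involve only powers $\lambda^i$ with $|i|\leq r$.

\medskip\noindent{\em Step 2: The energy as a degree.}
Consider the graded space of Laurent polynomials
\[\HH_p=\bigoplus_{i\text{ even}}\lambda^i(V_\C)_p\ \oplus\bigoplus_{i\text{ odd}}\lambda^i(V_\C^\perp)_p .\]
Equip it with the symmetric form given by the constant term of $\la u(\lambda),v(\lambda)\ra$. Reflection in $V$ conjugates the connections at $\lambda$ and $-\lambda$. Hence $\Phi(p)$ is an isometry from $\HH=\HH_{p_0}$ onto $\HH_p$.

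Let $\Pi$ be the projection of $\HH_p$ onto the terms of positive degree, and put $\hat\Pi=\Phi^{-1}\Pi\Phi$. Then $\hat\Pi$ is the identity on $\HH^{>r}$ and has image in $\HH^{\geq-r}$. So it induces a smooth family of projections of the fixed, finite dimensional, nondegenerate quadratic space
\[Q=\HH^{\geq-r}/\HH^{>r}.\]
Their images form the isotropic subbundle $L=\Phi^{-1}\HH_p^{>0}/\HH^{>r}$ of $S^2\times Q$. We have $L^\perp=\Phi^{-1}\HH_p^{\geq0}/\HH^{>r}$, and so $L^\perp/L\cong V_\C$.

The curvature of the connection $\hat\Pi\circ d$ on $L$ has trace
\[\tr\big(\hat\Pi[\hat\Pi_z,\hat\Pi_{\zb}]\big)\,dz\wedge d\zb .\]
The operator inside the trace annihilates $\HH^{>r}$ and has image in $\HH^{\ge -r}$. So its trace on $Q$ equals its trace as a finite rank operator on $\HH$.

Now $\hat\Pi_z=\Phi^{-1}[\nabla_z,\Pi]\Phi$, and similarly for $\zb$. The operator $[\nabla_z,\Pi]$ vanishes except in degree one, where it sends $\lambda\psi$ to $\NN_z\psi$. The operator $[\nabla_{\zb},\Pi]$ vanishes except in degree zero, where it sends $v$ to $-\lambda\NN_{\zb}v$. Hence the trace in question is that of the map
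\[\psi\mapsto\NN_{\zb}\NN_z\psi=-2\la\psi,\kappa\ra\bar\kappa\]
on $V_\C^\perp$, namely $-2|\kappa|^2$. By \eqref{eq-energy},
\[c_1(L)=-\frac i\pi\int_{S^2}|\kappa|^2dz\wedge d\zb=2-\frac{\WW(y)}{2\pi}.\]

\medskip\noindent{\em Step 3: Parity.}
Let $\tilde L\subset L^\perp$ be the preimage of $\Span\{Y,Y_{\zb}\}\subset V_\C$. The latter bundle has degree $-2$, so $c_1(\tilde L)=-\WW(y)/2\pi$. The bundle $\tilde L$ is isotropic of rank $\frac12\dim Q$ in the trivial bundle $S^2\times Q$. Its determinant is therefore the square of a pure spinor line bundle, and $c_1(\tilde L)$ is even. Hence $\WW(y)\in4\pi\mathbb Z$. \hfill$\Box$

\end{document}
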